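# Failure of the measure contraction property via quotients: a short proof without the Sard property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza and Rizzi proved that the measure contraction property (MCP) fails for the Martinet structure and that, under the minimizing Sard property, it passes to quotients of Carnot homogeneous spaces. We give short proofs of both results and remove the Sard assumption. For quotients, we multiply a single contraction by an explicit weight and project it. For the Martinet structure, an integral inequality for horizontal curves replaces the optimal synthesis. It follows, unconditionally, that no Carnot group with a Martinet quotient satisfies the MCP.

## 1. Introduction

This paper concerns the measure contraction property $\mathrm{MCP}(K,N)$ of Ohta [Oh] and Sturm [St], a synthetic Ricci curvature lower bound. It limits the volume that a set can lose when it is contracted to a point along geodesics. Juillet [Ju] established it for the Heisenberg groups. Badreddine and Rifford [BaR] established it for all Carnot groups whose distance is locally Lipschitz in charts off the diagonal.

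The first sub-Riemannian counterexamples are due to Borza and Rizzi [BR], and have step at least three. A smooth one of step two was later built by Rizzi and Zhang [RZ]. The examples of [BR] rest on two results: the MCP fails for the Martinet structure, and it is inherited by suitable quotients. We reprove both, using no result of [BR].

### 1.1. The Martinet structure

The following is [BR, Thm. 1.1]. It corresponds to Theorem 5.2 below.

**Theorem 1.1** (No MCP for Martinet). *For every $K\in\mathbb R$ and $N\in[1,\infty)$, the $\mathrm{MCP}(K,N)$ fails on the Martinet structure.*

The proof in [BR] expands the Jacobian of the exponential map. It relies on the description of geodesics by elliptic functions and on the computation of cut and conjugate times in [ABCK].

Our proof is a volume count. Geodesics ending in a certain box of size $1\times\varepsilon\times\varepsilon^3$ spend most of their time in a box of size $1\times\varepsilon^{3/2}\times\varepsilon^3$, up to constants, and the MCP forbids such compression. The underlying estimate, Lemma 5.1, adapts the argument by which Liu and Sussmann [LS] prove minimality of abnormal curves in Martinet-type examples.

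### 1.2. Quotients

The main theorem of [BR] is Theorem 7.1 there (Theorem 1.7 in its introduction). We prove it in the following stronger form, which corresponds to Theorem 4.2.

**Theorem 1.2** (The MCP passes to quotients). *Let $\mathbb H\subseteq\tilde{\mathbb H}$ be closed, dilation-invariant subgroups of a Carnot group $\mathbb G$, and let $K\in\mathbb R$, $N\in[1,\infty)$. If the Carnot homogeneous space $\mathbb H\backslash\mathbb G$ satisfies the $\mathrm{MCP}(K,N)$, then so does $\tilde{\mathbb H}\backslash\mathbb G$.*

In [BR] it is also assumed that $\mathbb H$ is normal in $\tilde{\mathbb H}$, and that a chain of intermediate quotients has the minimizing Sard property. That proof builds on [GKMS, CM] and has three parts:

1. the Sard property gives a weak non-branching condition, which is used to add contractions towards different points;
2. equivariant optimal transport and approximation by finite subgroups handle quotients by tori;
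3. the given quotient is factored into a tower of coverings and quotients by tori.

We need none of them. Given the projection $\pi$ and a point $o$ of the total space, consider the weight
$$
\rho_k(x)=e^{-k\,\mathsf d(o,x)}\Big/\int_{\text{fibre through }x}e^{-k\,\mathsf d(o,\cdot)} .
$$
It has integral one on each fibre, and it does not decrease as $x$ moves towards $o$ along a geodesic. Hence the MCP inequality survives multiplication by $\rho_k$ followed by projection. As $k\to\infty$, the weight concentrates on the points of each fibre nearest to $o$, and geodesics from $o$ to these points project to geodesics.

Normalizing a function along fibres is the classical device behind Bruhat functions, and the concentration is Laplace's method. Our setting is that of the metric measure foliations of [GKMS, Sec. 8] and [Ka], with leaves of infinite measure allowed. A related result without non-branching assumptions is due to Magnabosco and Rossi [MR, Thm. 7.3]. They show that the condition $\mathrm{CD}(0,N)$ passes from a sub-Finsler Carnot group to its quotients by one-dimensional, central, dilation-invariant subgroups, and they report an independent argument of Borza for that condition.

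### 1.3. Consequences in higher step

Together, the two theorems give the next one, which corresponds to Theorem 4.3 and Corollary 4.4.

**Theorem 1.3** (Martinet quotients exclude the MCP). *A Carnot homogeneous space with a Martinet quotient satisfies no $\mathrm{MCP}(K,N)$. This applies to every Carnot group of step at least $3$ that is free or has rank $2$.*

For Carnot groups, the first assertion is [BR, Thm. 1.9] without its Sard hypothesis. That hypothesis enters the other applications in [BR] (Thms. 1.13, 1.19, 1.21 and Cor. 1.17) only through the quotient theorem, so it can be dropped there too.

### 1.4. Structure of the paper

Section 2 fixes definitions. Section 3 proves the quotient theorem for metric measure spaces, and Section 4 applies it to Carnot homogeneous spaces. Section 5, which depends only on Section 2, treats the Martinet structure. Section 6 records a local variant.

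## 2. Preliminaries

A *metric measure space* $(X,\mathsf d,\mathsf m)$ is a proper geodesic space with a Borel measure that has full support and is finite on bounded sets. We write $\mathrm{Geo}_o(X)$ for the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$ with $\gamma_0=o$, with the uniform distance. We set $e_t(\gamma)=\gamma_t$ and $\ell(\gamma)=\mathsf d(\gamma_0,\gamma_1)$. By the Arzelà–Ascoli theorem, the sets $\{\ell\le R\}\subseteq\mathrm{Geo}_o(X)$ are compact.

Fix $K\in\mathbb R$ and $N\in[1,\infty)$. For $N>1$, $t\in(0,1)$ and $\theta\ge0$, let $a=\sqrt{|K|/(N-1)}$ and
$$
\beta_t(\theta)=\begin{cases}
t\,\big(\sinh(ta\theta)/\sinh(a\theta)\big)^{N-1}& K\theta^2<0,\\
t^N & K\theta^2=0,\\
t\,\big(\sin(ta\theta)/\sin(a\theta)\big)^{N-1}& 0<K\theta^2<(N-1)\pi^2,\\
+\infty&\text{otherwise.}
\end{cases}
$$
For $N=1$, let $\beta_t(\theta)=t$ if $K\theta^2\le0$, and $\beta_t(\theta)=+\infty$ otherwise. We use only that $\beta_t$ is lower semicontinuous and that
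$$
\beta_t(\theta)\ge t^Ne^{-c\theta},\qquad c:=\sqrt{(N-1)|K|}. \tag{2.1}
$$
This bound follows from $\sinh(tu)\ge tu\ge te^{-u}\sinh u$ for $u\geq 0$, and from $\sin(tu)\ge t\sin u$ for $u\in[0,\pi]$.

**Definition 2.1** (Measure contraction property). Let $o\in X$ and let $A\subseteq X$ be a bounded Borel set. A *contraction of $A$ to $o$* is a Borel measure $\nu$ on $\mathrm{Geo}_o(X)$ such that
$$
(e_1)_\sharp\nu=\mathsf m|_A,\qquad (e_t)_\sharp\big(\beta_t(\ell)\,\nu\big)\le\mathsf m\quad\text{for all }t\in(0,1). \tag{2.2}
$$
The space satisfies the $\mathrm{MCP}(K,N)$ if a contraction exists for all such $o$ and $A$.

This is Ohta's condition as stated in [BR, Def. 2.1], with time reversed and the plan multiplied by $\mathsf m(A)$. Optimality of the plan is automatic, since one marginal is a Dirac mass. The times $t=0,1$ add nothing: (2.2) forces $\beta_t(\ell)<\infty$ almost everywhere, and the endpoint coefficients are then $0$ and $1$.

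**Lemma 2.2** (Volume growth). *If $X$ satisfies the $\mathrm{MCP}(K,N)$, then $\int e^{-k\,\mathsf d(o,\cdot)}\,d\mathsf m<\infty$ for all $o\in X$ and $k>c$.*

*Proof.* For $R>1$, contract the closed ball $\bar B(o,R)$ to $o$ and take $t=1/R$. By (2.1) and (2.2),
$$\mathsf m(\bar B(o,R))\le R^Ne^{cR}\,\mathsf m(\bar B(o,1)).$$
Now sum over annuli of width one. ∎

## 3. Measure contractions and submetries

**Definition 3.1** (Metric measure submetry). Let $(X,\mathsf d_X,\mathsf m_X)$ and $(Y,\mathsf d_Y,\mathsf m_Y)$ be metric measure spaces. A $1$-Lipschitz surjection $\pi:X\to Y$ is a *metric measure submetry* if there is a Borel family $(\mathsf m_y)_{y\in Y}$ of Radon measures on $X$ such that:

- **(a)** $\operatorname{supp}\mathsf m_y=\pi^{-1}(y)$ for all $y$, and $\mathsf m_X=\int_Y\mathsf m_y\,d\mathsf m_Y(y)$;
- **(b)** for all $y,y'\in Y$, some measure on $X\times X$ with marginals $\mathsf m_y$ and $\mathsf m_{y'}$ is concentrated on $\{(x,x'):\mathsf d_X(x,x')\le\mathsf d_Y(y,y')\}$.

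### 3.1. The weights

Fix such a map and a point $o\in X$. Put
$$
r(x)=\mathsf d_X(o,x),\qquad D(x)=r(x)-\mathsf d_Y(\pi(o),\pi(x))\ge0,
$$
and, for $k>0$,
$$
Z_k(y)=\int e^{-kr}\,d\mathsf m_y,\qquad \rho_k=\frac{e^{-kr}}{Z_k\circ\pi}.
$$

**Lemma 3.2** (Properties of the weights). *Suppose that $Z_{k_0}$ is finite at some point, for some $k_0>0$. Then $\rho_k$ is positive and continuous for $k\ge k_0$, and:*

- **(i)** *each $\rho_k\mathsf m_y$ is a probability measure, so that $\pi_\sharp(\rho_k\mathsf m_X)=\mathsf m_Y$;*
- **(ii)** *$\rho_k(\gamma_1)\le\rho_k(\gamma_t)$ for all $\gamma\in\mathrm{Geo}_o(X)$ and $t\in[0,1]$;*
- **(iii)** *$(\rho_k\mathsf m_y)(\{D\ge\eta\})\to0$ as $k\to\infty$, for all $y\in Y$ and $\eta>0$.*

*Proof.* Since $r$ is $1$-Lipschitz, (b) gives
$$
Z_k(y')\ge e^{-k\,\mathsf d_Y(y,y')}Z_k(y)\qquad\text{for all }y,y'\in Y. \tag{3.1}
$$
Thus, for $k\ge k_0$, the positive function $Z_k$ is finite everywhere and continuous. Item (i) follows from (a).

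For (ii), let $s=\mathsf d_X(\gamma_t,\gamma_1)=r(\gamma_1)-r(\gamma_t)$. From $\gamma_t$ to $\gamma_1$, the numerator of $\rho_k$ is multiplied by exactly $e^{-ks}$. The denominator is multiplied by at least $e^{-ks}$, by (3.1) and because $\pi$ is $1$-Lipschitz.

For (iii), apply (b) to $\pi(o)$ and $y$. Since $o\in\operatorname{supp}\mathsf m_{\pi(o)}$, we get
$$\mathsf m_y(\{D<\eta/2\})\ge\mathsf m_{\pi(o)}(\{r<\eta/2\})>0.$$
On $\pi^{-1}(y)$ the functions $r$ and $D$ differ by a constant. Therefore
$$
(\rho_k\mathsf m_y)(\{D\ge\eta\})=\frac{\int_{\{D\ge\eta\}}e^{-kD}\,d\mathsf m_y}{\int e^{-kD}\,d\mathsf m_y}
\le\frac{e^{-(k-k_0)\eta}\int e^{-k_0D}\,d\mathsf m_y}{e^{-k\eta/2}\,\mathsf m_y(\{D<\eta/2\})}\longrightarrow0. \qquad ∎
$$

### 3.2. Contractions on the quotient

**Theorem 3.3** (MCP under submetries). *Let $\pi:X\to Y$ be a metric measure submetry. If $X$ satisfies the $\mathrm{MCP}(K,N)$, then so does $Y$.*

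*Proof.* Let $\bar o\in Y$ and let $A\subseteq Y$ be a non-empty bounded Borel set. Choose $o\in\pi^{-1}(\bar o)$. By (a) and Lemma 2.2, $Z_k$ is $\mathsf m_Y$-integrable for $k>c$, so Lemma 3.2 applies.

Fix $R>\sup_A\mathsf d_Y(\bar o,\cdot)$ and a contraction $\nu$ of $B=\bar B(o,R)$ to $o$. Define
$$
d\nu_k(\gamma)=\mathbf 1_A(\pi(\gamma_1))\,\rho_k(\gamma_1)\,d\nu(\gamma).
$$
For every continuous $f:X\to\mathbb R$, we have
$$
\int f(\gamma_1)\,d\nu_k=\int_A\Big(\int_Bf\rho_k\,d\mathsf m_y\Big)d\mathsf m_Y(y). \tag{3.2}
$$
In particular, the measures $\nu_k$ have mass at most $\mathsf m_Y(A)$. They live on the compact set $\{\ell\le R\}$, so they converge weakly to a measure $\nu_\infty$ along some sequence $k\to\infty$. We show that the image $\bar\nu$ of $\nu_\infty$ under $\gamma\mapsto\pi\circ\gamma$ is a contraction of $A$ to $\bar o$.

**Step 1: the projected curves are geodesics.** Take $f=D$ in (3.2). Since $0\le D\le R$ on $B$, the inner integral is at most $R$ and tends to $0$, by (i) and (iii). Dominated convergence gives $D(\gamma_1)=0$ for $\nu_\infty$-almost every $\gamma$. For such $\gamma$, the curve $\pi\circ\gamma$ is $\ell(\gamma)$-Lipschitz and its endpoints are at distance $\ell(\gamma)$. Hence it belongs to $\mathrm{Geo}_{\bar o}(Y)$ and has the same length as $\gamma$.

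**Step 2: the marginal.** Take $f=\varphi\circ\pi$ with $\varphi\in C(Y)$. The inner integral in (3.2) is $\varphi(y)\,(\rho_k\mathsf m_y)(B)$. For $y\in A$ it tends to $\varphi(y)$ by (iii), because $D>R-\mathsf d_Y(\bar o,y)>0$ on $\pi^{-1}(y)\setminus B$. Dominated convergence gives $(e_1)_\sharp\bar\nu=\mathsf m_Y|_A$.

**Step 3: the inequality.** Let $t\in(0,1)$ and let $U\subseteq Y$ be open. Using (ii), (2.2) and (i), in this order,
$$
\int_{\{\pi(\gamma_t)\in U\}}\beta_t(\ell)\,d\nu_k
\le\int_{\{\pi(\gamma_t)\in U\}}\rho_k(\gamma_t)\,\beta_t(\ell)\,d\nu
\le\int_{\pi^{-1}(U)}\rho_k\,d\mathsf m_X=\mathsf m_Y(U).
$$
The function $\gamma\mapsto\mathbf 1_U(\pi(\gamma_t))\,\beta_t(\ell(\gamma))$ is non-negative and lower semicontinuous, so the same bound holds for $\nu_\infty$. By Step 1 it reads
$$(e_t)_\sharp(\beta_t(\ell)\bar\nu)(U)\le\mathsf m_Y(U).$$
Outer regularity of $\mathsf m_Y$ extends it to all Borel sets. ∎

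## 4. MCP on Carnot homogeneous spaces

### 4.1. Distance and measure

A *Carnot group* $\mathbb G$ is a simply connected Lie group with a stratified Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ and a scalar product on $\mathfrak g_1$. Let $\mathsf d_{\mathbb G}$ be its left-invariant Carnot–Carathéodory distance, and write $|g|=\mathsf d_{\mathbb G}(e,g)$.

A *Carnot homogeneous space* is the space $\mathbb M=\mathbb H\backslash\mathbb G$ of cosets $\mathbb Hg$ of a closed, dilation-invariant subgroup $\mathbb H$. It is denoted $\mathbb G/\mathbb H$ in [BR]. Its distance is $\mathsf d_{\mathbb M}(\mathbb Hg,\mathbb Hg')=\inf_{h\in\mathbb H}\mathsf d_{\mathbb G}(g,hg')$. Substituting $a=g^{-1}hg'$ expresses it through the right action of $\mathbb G$:
$$
\mathsf d_{\mathbb M}(x,x')=\min\{|a|:a\in\mathbb G,\ xa=x'\}. \tag{4.1}
$$
Since $\mathbb G$ is proper and geodesic, the minimum is attained, and $\mathbb M$ is proper and geodesic.

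We recall a classical fact [Fo, Sec. 2.6]. If $G$ is a unimodular locally compact group and $H$ is a closed unimodular subgroup, then $H\backslash G$ carries a non-zero $G$-invariant Radon measure, unique up to a constant factor. It has full support by transitivity. Nilpotent groups are unimodular, and $\mathbb M$ is equipped with such a measure $\mathsf m_{\mathbb M}$. This is the Lebesgue measure in suitable global smooth coordinates [CG, Sec. 1.2].

### 4.2. Passage to quotients

Let $\mathbb H\subseteq\tilde{\mathbb H}$ be closed, dilation-invariant subgroups of $\mathbb G$. Set $\mathbb M=\mathbb H\backslash\mathbb G$ and $\tilde{\mathbb M}=\tilde{\mathbb H}\backslash\mathbb G$.

**Proposition 4.1.** *The map $\pi:\mathbb M\to\tilde{\mathbb M}$, $\pi(\mathbb Hg)=\tilde{\mathbb H}g$, is a metric measure submetry.*

*Proof.* The map is onto and $\mathbb G$-equivariant, so it is $1$-Lipschitz by (4.1). Let $\lambda$ be an $\tilde{\mathbb H}$-invariant measure on the closed subset $\mathbb H\backslash\tilde{\mathbb H}$ of $\mathbb M$, as given by the fact above. For $y=\tilde{\mathbb H}g$, let $\mathsf m_y$ be the image of $\lambda$ under $x\mapsto xg$. By invariance of $\lambda$, it does not depend on the representative $g$. Its support is $\pi^{-1}(y)$, and
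$$
(x\mapsto xa)_\sharp\,\mathsf m_y=\mathsf m_{ya}\qquad\text{for all }a\in\mathbb G. \tag{4.2}
$$

For $f\in C_c(\mathbb M)$, the function $y\mapsto\int f\,d\mathsf m_y=\int f(xg)\,d\lambda(x)$ is continuous and vanishes outside $\pi(\operatorname{supp}f)$. Hence $\int\mathsf m_y\,d\mathsf m_{\tilde{\mathbb M}}(y)$ is a non-zero Radon measure on $\mathbb M$. It is $\mathbb G$-invariant by (4.2), so it equals $\mathsf m_{\mathbb M}$ once $\lambda$ is rescaled. This proves (a).

Given $y,y'$, use (4.1) to choose $a$ with $ya=y'$ and $|a|=\mathsf d_{\tilde{\mathbb M}}(y,y')$. The map $x\mapsto xa$ sends $\mathsf m_y$ to $\mathsf m_{y'}$ and moves each point by at most $|a|$. Thus the image of $\mathsf m_y$ under $x\mapsto(x,xa)$ satisfies (b). ∎

**Theorem 4.2** (The MCP passes to quotients). *If $\mathbb M$ satisfies the $\mathrm{MCP}(K,N)$, then so does $\tilde{\mathbb M}$.*

*Proof.* Combine Proposition 4.1 and Theorem 3.3. ∎

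### 4.3. Failure of the MCP

The *Martinet structure* $\mathbb{Mar}$ is $\mathbb R^3$ with the sub-Riemannian distance of the orthonormal frame
$$
V_1=\partial_y,\qquad V_2=\partial_x+\tfrac12y^2\partial_z .
$$
Its standard measure is the Lebesgue measure $\mathscr L$.

We say that $\mathbb M$ *has a Martinet quotient* if some $\tilde{\mathbb M}$ as above admits a distance-preserving diffeomorphism onto $\mathbb{Mar}$. The smooth isometries of [BR] are such maps, so this includes the notion used there. The next proof uses Theorem 5.2, which is established independently below.

**Theorem 4.3** (Martinet quotients exclude the MCP). *If $\mathbb M$ has a Martinet quotient, it satisfies no $\mathrm{MCP}(K,N)$.*

*Proof.* Otherwise $\tilde{\mathbb M}$ satisfies the $\mathrm{MCP}(K,N)$, by Theorem 4.2. So does $\mathbb{Mar}$ with the image of $\mathsf m_{\tilde{\mathbb M}}$, which has a smooth positive density. This contradicts Theorem 5.2. ∎

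**Corollary 4.4** (Examples). *A Carnot group of step at least $3$ that is free or has rank $2$ satisfies no $\mathrm{MCP}(K,N)$.*

*Proof.* The fields $V_1,V_2$ generate the Engel algebra
$$\mathfrak e=\langle V_1,V_2\rangle\oplus\langle y\partial_z\rangle\oplus\langle\partial_z\rangle.$$
There is a homomorphism $\phi:\mathfrak g\to\mathfrak e$ sending an orthonormal basis of $\mathfrak g_1$ to $V_1,V_2,0,\dots,0$. For free groups this is the universal property. In rank $2$, divide $\mathfrak g$ by a hyperplane of $\mathfrak g_3$ and by all higher strata. The quotient has strata of dimensions $2,1,1$. An orthonormal basis $X_1,X_2$ with $X_2$ commuting with the second stratum identifies it with $\mathfrak e$.

The fields in $\mathfrak e$ are complete and span each tangent space, so $\phi$ integrates to a transitive right action of $\mathbb G$ on $\mathbb R^3$. The stabilizer of the origin is connected, since $\mathbb R^3$ is simply connected. It is therefore the dilation-invariant subgroup $\exp\phi^{-1}(\langle y\partial_z\rangle)$. The orbit map does not increase the length of horizontal curves, and each horizontal curve of $\mathbb{Mar}$ lifts to one of equal length. Thus $\mathbb G$ has a Martinet quotient. ∎

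## 5. Failure of the MCP for the Martinet structure

An absolutely continuous curve $(x,y,z)$ in $\mathbb{Mar}$ is horizontal when $\dot z=\frac12y^2\dot x$. Its speed is then $(\dot x^2+\dot y^2)^{1/2}$.

**Lemma 5.1** (Length excess estimate). *Let $(x,y,z):[0,L]\to\mathbb R^3$ be a unit-speed horizontal curve starting at the origin, with $z(L)\le0$. Set $E=L-x(L)$. Then*
$$
\int_0^Ly^2\,ds\le8E^3,\qquad \max|z|\le4E^3 .
$$

*Proof.* Let $I=\int_0^Ly^2\,ds$ and $h=\max|y|$. The function $1-\dot x$ is non-negative and has integral $E$. Hence
$$
I=2z(L)+\int_0^Ly^2(1-\dot x)\,ds\le h^2E,\qquad
\int_0^L\dot y^2\,ds=\int_0^L(1+\dot x)(1-\dot x)\,ds\le2E .
$$
Since $y(0)=0$, the Cauchy–Schwarz inequality gives
$$h^2\le2\int_0^L|y\dot y|\,ds\le\sqrt{8IE}.$$
Thus $I\le E\sqrt{8IE}$, that is, $I\le8E^3$. Finally, $|\dot z|\le y^2/2$ gives $\max|z|\le I/2$. ∎

**Theorem 5.2** (No MCP for Martinet). *Equip $\mathbb{Mar}$ with any measure $\mathsf m$ having a continuous positive density. Then the $\mathrm{MCP}(K,N)$ fails for every $K\in\mathbb R$ and $N\in[1,\infty)$.*

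*Proof.* For $0<\varepsilon\le1/7$, let
$$
A_\varepsilon=[1,2]\times[-\varepsilon,\varepsilon]\times[-\varepsilon^3,0],\qquad \mathscr L(A_\varepsilon)=2\varepsilon^4 .
$$

**Step 1: geodesics to $A_\varepsilon$ stay close to the $x$-axis.** Given $(x,y,z)\in A_\varepsilon$, set $w=2|z|/\varepsilon^2\le2\varepsilon$. Lift the planar polygonal path
$$
(0,0)\to(0,\varepsilon)\to(-w,\varepsilon)\to(-w,0)\to(x,0)\to(x,y)
$$
to a horizontal curve from the origin. The third coordinate changes only on the second segment, by $-w\varepsilon^2/2=z$. So the lift ends at $(x,y,z)$, and its length is $x+2\varepsilon+2w+|y|\le x+7\varepsilon$.

Consequently, every geodesic $\gamma_t=(x_t,y_t,z_t)$, $t\in[0,1]$, from the origin to $A_\varepsilon$ has length in $[1,3]$ and excess $E\le7\varepsilon$. With $C=8\cdot7^3$, Lemma 5.1 gives
$$
|x_t|\le3,\qquad |z_t|\le C\varepsilon^3,\qquad \int_0^1y_t^2\,dt\le C\varepsilon^3. \tag{5.1}
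$$

**Step 2: the MCP forces them to spread.** Suppose that the $\mathrm{MCP}(K,N)$ holds. Let $\nu$ be a contraction of $A_\varepsilon$ to the origin, and let $P=\nu/\mathsf m(A_\varepsilon)$, a probability measure. All its geodesics lie in the compact ball $\bar B(0,3)$, where $\mathsf m$ and $\mathscr L$ are comparable. By (2.1) and (2.2), there is $C'>0$ independent of $\varepsilon$ such that
$$
(e_t)_\sharp P\le C'\varepsilon^{-4}\mathscr L\qquad\text{for all }t\in[1/2,1).
$$
Set $b=1/(48CC')$. If $|y_t|\le b\varepsilon$, then by (5.1) the point $\gamma_t$ lies in a fixed box with sides $6$, $2b\varepsilon$ and $2C\varepsilon^3$. Therefore
$$
P(|y_t|\le b\varepsilon)\le24\,CC'b=\tfrac12,\qquad\text{and so}\qquad\int y_t^2\,dP\ge\tfrac12b^2\varepsilon^2 .
$$
Integrate over $t\in[1/2,1)$ and use the last bound in (5.1):
$$
\tfrac14b^2\varepsilon^2\le\int\!\!\int_0^1y_t^2\,dt\,dP\le C\varepsilon^3 .
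$$
This is false for small $\varepsilon$. ∎

**Remark 5.3.** The argument averages in time. The Jacobian computation of [BR] also gives degeneracy at each fixed time [BR, Rmk. 9.7]. We do not recover that statement, and Theorems 1.1–1.3 do not need it.

## 6. A local variant

A space satisfies the $\mathrm{MCP}_{\mathrm{loc}}(K,N)$ if each point has a neighbourhood $\mathcal O$ such that contractions exist whenever $o\in\mathcal O$ and $A\subseteq\mathcal O$. The following was proved in [BR, Thm. 1.5] for free torus actions, under a non-branching assumption.

**Corollary 6.1** (Compact group actions). *Let a compact group $G$ act continuously on a metric measure space $X$ by measure-preserving isometries. Give $Y=X/G$ the quotient distance and the push-forward measure. If $X$ satisfies the $\mathrm{MCP}_{\mathrm{loc}}(K,N)$, then so does $Y$.*

*Proof.* For $y=Gx$, let $\mathsf m_y$ be the image of the Haar probability measure under $g\mapsto gx$. Condition (a) follows from the invariance of $\mathsf m_X$. For (b), choose $x,x'$ realizing the distance between two orbits, and take the image of the Haar measure under $g\mapsto(gx,gx')$.

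The proof of Theorem 3.3 uses the MCP only to show that $Z_k$ is finite and to contract the single ball $\bar B(o,R)$. Here $Z_k\le1$. Suppose that contractions exist in $B(p,4\delta)$, and let $\bar o$ and $A$ lie in $B(\pi(p),\delta)$. Choose $o\in\pi^{-1}(\bar o)\cap B(p,\delta)$ and $R=3\delta$. Then $\bar B(o,R)\subseteq B(p,4\delta)$, and that proof yields a contraction of $A$ to $\bar o$. ∎
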